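\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage{algorithm,algpseudocode}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\F}{\mathbb{F}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\pE}{\widetilde{\mathbb{E}}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\op}{\mathrm{op}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\err}{err}
\DeclareMathOperator{\polar}{polar}
\newcommand{\ppm}{\texttt{PPMTI}}
\newcommand{\seed}{\texttt{SEED}}
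\newcommand{\peel}{\texttt{PEEL}}

\begin{document}

\title{Robust isomorphism of random tensors via the projected power method}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The \emph{robust tensor isomorphism} problem takes two $n\times n\times n$ tensors $A,B$ and asks for three orthogonal (or unitary) changes of basis that bring $A$ as close as possible to $B$. We study the average case in which $A$ has independent sub-Gaussian entries and $B$ is arbitrary, possibly chosen after seeing $A$. Existing polynomial-time methods compare singular vectors, and need $B$ to lie at polynomially small relative distance from the orbit of $A$. We prove that for every fixed $\eps>0$ the optimal distance, whatever its size, can be approximated within a factor $1+\eps$ in polynomial time. When $B$ is a rotated copy of $A$ with independent noise and correlation $\rho$, we recover the rotations in time $n^{O(\rho^{-4})}$, and we give a low-degree lower bound with the same power of $\rho$. The proofs rest on a guarantee for the \emph{projected power method} that is uniform in the seed, of the kind obtained for graph matching in \cite{ABT}. We show that the uniformity extends to fractional seeds, which can be found by semidefinite programming.
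\end{abstract}

\section{Introduction}

The \emph{tensor isomorphism problem} asks whether two three-way arrays $A$ and $B$ become equal after a change of basis in each of their three indices. With orthogonal changes of basis, it underlies the comparison of multiway data through the higher-order singular value decomposition \cite{DDV}. With unitary ones, it asks whether two tripartite quantum states carry the same entanglement \cite{Kraus}. In both settings the data are inexact, so the useful question is the \emph{robust} one: how far is $B$ from the orbit of $A$, and which changes of basis attain this distance? Distances between orbits are also studied in algorithmic invariant theory \cite{AGLOW,BDMWW}.

In the worst case, the exact problem is at least as hard as graph isomorphism \cite{CGQTZ}. Computing the distance is NP-hard, because for $A$ of rank one it amounts to computing the spectral norm of $B$ \cite{HL}. It is therefore natural to draw $A$ at random and leave $B$ arbitrary. For this setting, Chizewer, Everett, Mithal and Qiao \cite{CEMQ} gave polynomial-time algorithms for the exact problem and for a gapped version of the distance problem. Their approach matches the singular vectors of the unfoldings of $A$ and $B$, which a perturbation of relative size $O(n^{-1/2})$ can erase (Remark \ref{rem:hosvd}). Two questions remain. Can a polynomial-time algorithm tolerate noise of constant relative size, even if the noise is independent and Gaussian? Can the distance be approximated within a constant factor?

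We answer both questions affirmatively. Our starting point is the analysis by Araya, Braun and Tyagi \cite{ABT} of the projected power method (PPM) for seeded graph matching. They use decoupling to control the power step on a single event, for all good seeds at once, so that the seed may depend on the data. We prove such a uniform estimate for tensors, over a larger class of \emph{fractional seeds}. One can optimize over this class in polynomial time, so no side information is needed.

\paragraph{Contributions.} We know of no earlier polynomial-time guarantee for this problem at a constant noise level. Our algorithms work over both $\R$ and $\mathbb C$.
\begin{itemize}
\item We show (Theorem \ref{thm:ppm}) that PPM converges geometrically to a near-optimal solution, uniformly over all seeds and all perturbations in neighborhoods of constant size. A suitable seed can be computed in polynomial time.
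\item We give (Theorem \ref{thm:main}) a polynomial-time approximation scheme for the distance from an arbitrary tensor to the orbit of a random one. There is no restriction on the distance. This is our main result.
\item Under independent noise, we recover the hidden rotations at any constant correlation $\rho$, in time $n^{O(\rho^{-4})}$ (Theorem \ref{thm:planted}). In the real Gaussian case, polynomials of degree $o(\rho^{-4})$ cannot even detect the correlation (Proposition \ref{prop:ld}).
\end{itemize}

\subsection{Notation}
Let $\F\in\{\R,\mathbb C\}$, let $\mathcal M_n=\F^{n\times n}$, and let $\cU\subset\mathcal M_n$ be the orthogonal or unitary group. A \emph{phase} is an element of $\F$ of modulus one. A \emph{contraction} is a matrix with $\|X\|_\op\le1$. We write $\tau$ for the trace divided by the dimension.

Inner products of matrices and of tensors are normalized:
\[
\ip XY=\tau(X^*Y),\qquad \ip AB=n^{-3}\sum_{i,j,k}\overline{A_{ijk}}B_{ijk},
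\]
and $\|\cdot\|$ denotes the associated norms. Thus $\|X\|=1$ for $X\in\cU$. Tensors are viewed as vectors in $\F^{n^3}$, so that
\[
((X\otimes Y\otimes Z)A)_{ijk}=\sum_{a,b,c}X_{ia}Y_{jb}Z_{kc}A_{abc}.
\]
The three $n\times n^2$ unfoldings of $A$ are $A_{(1)},A_{(2)},A_{(3)}$. For a random scalar or matrix $T$ we put $\|T\|_{L^q}=(\E\|T\|_\op^q)^{1/q}$. The letters $C,c$ denote positive constants that depend only on the sub-Gaussian parameter $K$ below and may change from line to line. We assume $n\ge C$ throughout.

\subsection{Mathematical description}
Let $\cG=\{X\otimes Y\otimes Z:X,Y,Z\in\cU\}$. The problem is to solve
\begin{equation}\label{P1}
\dist(B):=\min_{Q\in\cG}\|B-QA\|.\tag{P1}
\end{equation}
Since $\|QA\|=\|A\|$, it has the same solutions as
\begin{equation}\label{P1p}
\val(B):=\max_{Q\in\cG}\re\ip B{QA}=\max_{Q\in\cG}|\ip B{QA}|.\tag{P1'}
\end{equation}
The factors of $Q\in\cG$ are determined only up to phases. Accordingly we set
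\[
\err(X_1\otimes X_2\otimes X_3,\ X_1'\otimes X_2'\otimes X_3')=\max_{i\le3}\ \min_{|\omega|=1}\|\omega X_i-X_i'\|.
\]

\subsection{Statistical models for random tensors}
A \emph{random tensor} has independent entries in $\F$ with mean $0$, variance $1$ and $\E\exp(|A_{ijk}|^2/K^2)\le2$. Then $\|A\|$ is close to $1$, so $\dist(B)$ is a relative distance.

\paragraph{Adversarial model.} Here $A$ is a random tensor and $B$ is any tensor. In particular $B$ may be a function of $A$, and it may correlate with several distant points of the orbit.

\paragraph{Correlated model $T(n,\rho,Q_\circ)$.} Here $A$ and $W$ are independent random tensors, $Q_\circ\in\cG$ is fixed, and
\[
B=\rho\,Q_\circ A+\sigma W,\qquad \sigma=\sqrt{1-\rho^2},\quad 0<\rho\le1.
\]
This is the counterpart of the correlated Wigner model of graph matching.

\subsection{Related work}

\paragraph{Algorithms for orbit problems.} Approximate unitary equivalence of matrix tuples is treated in \cite{AGLOW}, and robust orbit problems for torus actions in \cite{BDMWW}. The closest work to ours is \cite{CEMQ}, which considers the same action and the same adversarial model. It combines the higher-order singular value decomposition with eigenvalue repulsion estimates. Our proofs use no eigenvalue gaps.

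\paragraph{Matching at constant correlation.} Ding and Li \cite{DL} match correlated Wigner matrices in polynomial time at any constant correlation. They start by guessing the images of a constant number of vertices. For Gaussian point clouds with one unknown permutation and one unknown rotation, an alternating method is proposed in \cite{EGMM}, and tree counts succeed above a constant correlation threshold \cite{NSX}. In our problem every unknown is continuous, and there are no vertices to guess.

\paragraph{Certificates for random tensors.} We use the moment relaxation of \cite{Las} in the manner of \cite{BKS}, where a low-degree proof of an inequality leads to a rounding algorithm. Our certificate combines two known devices: the Cauchy--Schwarz step of \cite{HSS}, and the symmetric extensions of \cite{DPS}, which were analysed for random states in \cite{Lan}. Similar trade-offs between level and accuracy are known for tensor PCA \cite{BGL,WEM,KX}, where the coefficients of the form are independent. Here the $n^6$ coefficients are built from $n^3$ variables, and a logarithmic loss would make the running time superpolynomial. We avoid that loss by the comparison argument of Haagerup and Thorbj{\o}rnsen \cite{HT}.

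\paragraph{Projected power method (PPM).} PPM alternates multiplication by the data with projection onto the constraint set. The uniform analysis in \cite{ABT}, which adapts a decoupling argument of \cite{MRT}, requires a seed that is already mostly correct. We take from it the plan of fixing one good event, by decoupling, before the seed is chosen. The estimates themselves are different, since they cannot be based on counting mismatched vertices.

\section{Algorithm}

\subsection{Projected power method for tensor isomorphism}
For $P\in\mathcal M_n$ with singular value decomposition $P=V_1\Lambda V_2^*$, let $\polar(P)=V_1V_2^*$. This is a nearest point of $\cU$ to $P$. It maximizes $|\ip PX|$ over all contractions $X$, and $\ip P{\polar(P)}\ge0$.

The power step in the first index is the matrix $\nabla_1(Y,Z)$ defined by
\[
\ip{\nabla_1(Y,Z)}{X}=\ip B{(X\otimes Y\otimes Z)A}\quad\text{for all }X.
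\]
The matrices $\nabla_2(X,Z)$ and $\nabla_3(X,Y)$ are defined in the same way.

\begin{algorithm}[ht]
\caption{\ppm\ (PPM for tensor isomorphism)}
\begin{algorithmic}[1]
\Require Tensors $A,B$, contractions $X,Y,Z$ (the seed), and a number of iterations $N\ge1$.
\For{$t=1$ to $N$}
\State $X\gets\polar(\nabla_1(Y,Z))$; \ $Y\gets\polar(\nabla_2(X,Z))$; \ $Z\gets\polar(\nabla_3(X,Y))$.
\EndFor
\State\Return $Q^{(N)}=X\otimes Y\otimes Z$.
\end{algorithmic}
\end{algorithm}

No update decreases $|\ip B{(X\otimes Y\otimes Z)A}|$, and after each update this inner product is real and nonnegative.

\paragraph{Initialization.} Consider polynomials in the real coordinates of three matrices $X,Y,Z\in\mathcal M_n$. A \emph{pseudo-expectation of level} $\ell\ge1$ is a linear functional $\pE$ on the real polynomials of degree at most $2\ell+2$, such that $\pE1=1$ and $\pE p^2\ge0$ whenever $\deg p\le\ell+1$. We extend it linearly to complex and matrix-valued polynomials. Positivity gives the Cauchy--Schwarz inequality for polynomials of degree at most $\ell+1$.

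We say that $\pE$ \emph{satisfies} a quadratic equation $h=0$ if $\pE[hp]=0$ whenever $\deg p\le2\ell$. We call $\pE$
\begin{itemize}
\item \emph{normalized} if it satisfies $\|X\|^2=\|Y\|^2=\|Z\|^2=1$;
\item a \emph{fractional seed} if it satisfies $X^*X=XX^*=I$ entrywise, and likewise for $Y$ and $Z$.
\end{itemize}
The \emph{mean} of $\pE$ is $\Theta=\pE[X\otimes Y\otimes Z]$. Let $\cS_\ell$ and $\cK_\ell\subset\cS_\ell$ be the sets of means of these two classes. Both are convex and invariant under multiplication by phases. Evaluation at a point of $\cU^3$ is a fractional seed, and every contraction is a convex combination of elements of $\cU$. Hence $\cK_\ell$ contains every Kronecker product of three contractions.

Our relaxation of \eqref{P1p} is the semidefinite program
\begin{equation}\label{eq:sdp}
\mathrm{SDP}_\ell(B):\qquad\max_{\Theta\in\cK_\ell}\re\ip B{\Theta A}.
\end{equation}
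To a fractional seed we attach the operator $\Sigma_1(P)=\pE[\ip XP X]$ on $\mathcal M_n$, and likewise $\Sigma_2,\Sigma_3$ for $Y,Z$. Since $\ip P{\Sigma_1P}=\pE|\ip PX|^2$, these operators are positive semidefinite and their eigenvalues sum to $1$.

\begin{algorithm}[ht]
\caption{\seed}
\begin{algorithmic}[1]
\Require Tensors $A,B$ and a level $\ell$.
\State Find an optimal fractional seed for $\mathrm{SDP}_\ell(B)$.
\State Let $U_i$ be a top unit eigenvector of $\Sigma_i$, for $i=1,2,3$.
\State\Return $\polar(U_1)\otimes\polar(U_2)\otimes\polar(U_3)$.
\end{algorithmic}
\end{algorithm}

\subsection{Tensors far from the orbit}
When $B$ is far from the orbit, the optimal fractional seed may mix several solutions. We then extract them one at a time, as in the weak regularity lemma of Frieze and Kannan \cite{FK} and its use for list decoding in \cite{JST}. Below, $C_0$ is the constant of Proposition \ref{prop:unif}.

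\begin{algorithm}[ht]
\caption{\peel}
\begin{algorithmic}[1]
\Require Tensors $A,B$ with $\|B\|=1$, and $\eps\in(0,1)$.
\State $\theta\gets\eps^2/16$, \ $\beta\gets\eps\theta^3/2$, \ $\ell\gets\lceil(4C_0/\theta^7)^4\rceil$, \ $R\gets B$, \ $k\gets0$.
\While{the value of $\mathrm{SDP}_\ell(R)$ is at least $\eps$}
\State For an optimal fractional seed, compute orthonormal eigenbases of $\Sigma_1,\Sigma_2,\Sigma_3$.
\State Among eigenvectors with eigenvalue $\ge\theta$, pick $U_1,U_2,U_3$ maximizing $|\ip R{(U_1\otimes U_2\otimes U_3)A}|$.
\State $k\gets k+1$; \ $Q_k=X_k\otimes Y_k\otimes Z_k\gets\ppm(A,R,\sqrt\theta U_1,\sqrt\theta U_2,\sqrt\theta U_3,N=1)$.
\State $R\gets R-\frac\beta2Q_kA$.
\EndWhile
\State Let $\mathcal N$ be an $\eps\beta$-net of the unit disc of $\F$, of size at most $C(\eps\beta)^{-2}$.
\State $\mathcal X\gets\{\polar(\sum_js_jX_j):s\in\mathcal N^k\}$, and likewise $\mathcal Y$ and $\mathcal Z$.
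\State\Return the $Q=X\otimes Y\otimes Z$ with $(X,Y,Z)\in\mathcal X\times\mathcal Y\times\mathcal Z$ that maximizes $\re\ip B{QA}$.
\end{algorithmic}
\end{algorithm}

\begin{remark}[Complexity]
An iteration of \ppm\ takes $O(n^4)$ operations and three singular value decompositions. The program \eqref{eq:sdp} has size $n^{O(\ell)}$, and its constraints force all moments into $[-1,1]$. We follow the usual convention of treating these decompositions and programs as solved exactly, in time polynomial in their size.
\end{remark}

\section{Main results}
Theorems \ref{thm:ppm} and \ref{thm:main} concern the adversarial model. In both, the probability refers to $A$ alone.

\subsection{Refinement, uniformly in the seed}

\begin{theorem}\label{thm:ppm}
Let $A$ be a random tensor. With probability at least $1-C/n$, the following holds for every $B$ with $\delta:=\dist(B)\le1/32$ and every solution $Q_\circ$ of \eqref{P1}.
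\begin{enumerate}[(i)]
\item For every seed $Q^{(0)}\in\cG$ with $\err(Q^{(0)},Q_\circ)\le1/2$ and every $N\ge1$, the output of \ppm\ satisfies
\[
\err(Q^{(N)},Q_\circ)\le16\delta+2^{-N},\qquad
\|B-Q^{(N)}A\|\le(1+C\delta+Cn^{-1/80})\,\delta+C2^{-N}.
\]
\item If $\delta\le1/600$, then \seed\ returns such a seed at a level $\ell$ that depends only on $K$.
\end{enumerate}
\end{theorem}

\begin{remark}\label{rem:hosvd}
The Gram matrix $S=n^{-2}A_{(1)}A_{(1)}^*$ satisfies $\|S-I\|_\op\le Cn^{-1/2}$ with high probability. The tensor $B=(S^{-1/2}\otimes I\otimes I)A$ is then within $Cn^{-1/2}$ of $A$, and every unit vector is a left singular vector of $B_{(1)}$. Matching singular vectors therefore breaks down at a distance that tends to zero, whereas Theorem \ref{thm:ppm} allows a constant distance.
\end{remark}

\subsection{Approximation at every distance}

\begin{theorem}\label{thm:main}
Let $\eps\in(0,1)$ and $n\ge(C/\eps)^C$. There is a deterministic algorithm with running time $n^{(C/\eps)^C}+Nn^{C}$ for which the following is true. With probability at least $1-C/n$ over the random tensor $A$, for every tensor $B$ and every $N\ge1$ it returns $Q\in\cG$ with
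\[
\|B-QA\|\le(1+\eps)\dist(B)+2^{-N}
\qquad\text{and}\qquad
\re\ip B{QA}\ge\val(B)-\eps\|B\|.
\]
\end{theorem}

The term $2^{-N}$ is the numerical precision. For $\F=\mathbb C$, the second inequality approximates the largest overlap that local unitaries can create between a random tripartite state and an arbitrary one.

\subsection{Recovery at any constant correlation}
Independent noise allows a much smaller level, and the error in the rotations tends to zero.

\begin{theorem}\label{thm:planted}
Let $A,B\sim T(n,\rho,Q_\circ)$ with $\rho\ge Cn^{-1/40}$. Run \seed\ at level $\ell=\lceil(400C_0/\rho)^4\rceil$, followed by $N$ iterations of \ppm. The running time is $n^{O(\rho^{-4})}+Nn^C$, and with probability at least $1-C/n$,
\[
\err(Q^{(N)},Q_\circ)\le\frac{16\,\sigma}{\rho\sqrt n}+2^{-N}.
\]
\end{theorem}

The same power of $\rho$ governs low-degree tests. The next statement is proved in Appendix \ref{app:ld}.

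\begin{proposition}\label{prop:ld}
Let $\F=\R$, let $A,W$ be Gaussian, and let $Q_\circ$ be Haar distributed on $\cG$, independently of them. Write $\E_\rho$ for the expectation in the correlated model. If $D\rho^4<1$, then every real polynomial $F(A,B)$ of degree at most $D$ satisfies
\[
(\E_\rho F-\E_0F)^2\le\frac{D\rho^4}{1-D\rho^4}\operatorname{Var}_0(F).
\]
\end{proposition}

\begin{remark}
Proposition \ref{prop:ld} is evidence that the exponent of $n$ in Theorem \ref{thm:main} has to grow as $\eps\to0$. It is not a lower bound against all algorithms.
\end{remark}

\section{Proof outline}
This section derives the three theorems in full from one probabilistic estimate, whose proof is given in Appendix \ref{app:unif}.

\subsection{A uniform estimate for the power step}

\begin{proposition}[Uniformity over fractional seeds]\label{prop:unif}
Let $A,W$ be independent random tensors. There is $C_0=C_0(K)\ge1$ such that the following holds with probability at least $1-C/n$. For every integer $1\le\ell\le n^{1/10}$ and every $\Theta\in\cS_\ell$,
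\[
|\ip A{\Theta A}-\tau(\Theta)|\le\gamma_\ell
\qquad\text{and}\qquad
|\ip W{\Theta A}|\le\gamma_\ell,
\qquad\text{where }\gamma_\ell:=C_0\ell^{-1/4}.
\]
Moreover, $\|n^{-2}A_{(i)}A_{(i)}^*-I\|_\op\le C_0n^{-1/2}$ for $i=1,2,3$.
\end{proposition}

We work on this event for the rest of the section. The assertion about $W$ is needed only for Theorem \ref{thm:planted}. Put $\eta=\gamma_{\lfloor n^{1/10}\rfloor}\le Cn^{-1/40}$, and take $n$ large enough that $\eta\le1/16$.

Evaluation at three matrices of norm one is a normalized pseudo-expectation of every level. By homogeneity, all $P_1,P_2,P_3\in\mathcal M_n$ satisfy
\begin{align}
\Big|\ip A{(P_1\otimes P_2\otimes P_3)A}-\prod_i\tau(P_i)\Big|&\le\eta\prod_i\|P_i\|,\label{eq:point}\\
|\ip W{(P_1\otimes P_2\otimes P_3)A}|&\le\eta\prod_i\|P_i\|.\label{eq:pointW}
\end{align}
The bound on the Gram matrices gives
\begin{equation}\label{eq:gram}
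(1-\eta)\|P\|^2\le\|(P\otimes I\otimes I)A\|^2\le(1+\eta)\|P\|^2,
\end{equation}
and similarly in the other two indices.

\begin{lemma}[Near isometry]\label{lem:iso}
For $\ell\le n^{1/10}$ and $\Theta,\Theta'\in\cK_\ell$, we have $|\ip{\Theta A}{\Theta'A}-\ip\Theta{\Theta'}|\le\gamma_\ell$.
\end{lemma}
\begin{proof}
It suffices to show that $\Theta^*\Theta'\in\cS_\ell$. Let $\pE,\pE'$ be fractional seeds with means $\Theta,\Theta'$, acting on separate variables, and define
\[
\pE''p=(\pE\otimes\pE')\,p(X^*X',Y^*Y',Z^*Z').
\]
The substitution turns a polynomial of degree $d$ into one of degree at most $d$ in each group of variables, so $\pE''$ is well defined. It is nonnegative on squares, because the Kronecker product of two positive semidefinite moment matrices is positive semidefinite. It is normalized, because
\[
\|X^*X'\|^2-1=\tau\big(X'^*(XX^*-I)X'\big)+\tau(X'^*X'-I).
\]
Its mean is $\Theta^*\Theta'$.
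\end{proof}

The next lemma is deterministic, and holds for each of the three indices. In part (i), $\Pi$ acts on the first factor of $\Theta\in\mathcal M_n^{\otimes3}$.

\begin{lemma}[Second moments of a fractional seed]\label{lem:second}
Let $\pE$ be a fractional seed with mean $\Theta$.
\begin{enumerate}[(i)]
\item For every orthogonal projection $\Pi$ on $\mathcal M_n$, we have $\|(\Pi\otimes\mathrm{id}\otimes\mathrm{id})\Theta\|^2\le\|\Pi\Sigma_1\Pi\|_\op$. In particular, $\|\Theta\|\le1$.
\item If $\Sigma_1U=\lambda U$ and $\|U\|=1$, then $\sqrt\lambda\,U$ is a contraction.
\item If $\re\ip{Q_\circ}\Theta\ge0.99$ for some $Q_\circ\in\cG$, then lines 2 and 3 of \seed\ produce $Q$ with $\err(Q,Q_\circ)\le1/2$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) Let $(F_w)$ be an orthonormal basis of $\mathcal M_n\otimes\mathcal M_n$, and let $p_w=\ip{F_w}{Y\otimes Z}$. Then $\Theta=\sum_w\pE[p_wX]\otimes F_w$ and $\sum_w\pE|p_w|^2=1$. By Cauchy--Schwarz,
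\[
|\ip P{\pE[p_wX]}|^2\le\ip P{\Sigma_1P}\,\pE|p_w|^2.
\]
Maximize over unit $P$ in the range of $\Pi$, and sum over $w$.

(ii) Let $u,v\in\F^n$ be Euclidean unit vectors. The polynomial $v^*X^*Xv-|u^*Xv|^2$ is a sum of squares, so $\pE|u^*Xv|^2\le1$. Hence $\lambda|u^*Uv|=|\pE[\ip XU\,u^*Xv]|\le\sqrt\lambda$.

(iii) Let $X_\circ\in\cU$ be the first factor of $Q_\circ$. Part (i), for the projection onto the span of $X_\circ$, gives $\ip{X_\circ}{\Sigma_1X_\circ}\ge0.98$. So every eigenvalue of $\Sigma_1$ other than the largest is at most $0.02$, and $|\ip{U_1}{X_\circ}|^2\ge0.96$. Therefore $\|U_1-\omega X_\circ\|\le1/4$ for some phase $\omega$. Since $\polar(U_1)$ is at least as close to $U_1$ as $\omega X_\circ$ is, it lies within $1/2$ of $\omega X_\circ$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:ppm}}\label{sec:pf1}
For part (i) we may assume $Q_\circ=I$, after multiplying $B$ and all iterates by $Q_\circ^*$. Write $B=A+E$, so that $\|E\|=\delta$. Call $X\in\cU$ \emph{aligned} if $\tau(X)\ge0$. Among the phase multiples of a matrix in $\cU$, an aligned one is closest to $I$.

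\paragraph{Step 1.} We bound the error after one update. The parameter $\rho$ is included for later use.

\begin{lemma}[Improving a seed]\label{lem:update}
Let $B=\rho A+E$ with $\rho>0$. Let $Y,Z\in\cU$ be aligned, with $y=\|Y-I\|\le1/2$ and $z=\|Z-I\|\le1/2$. Suppose that $|\ip E{(P\otimes Y\otimes Z)A}|\le\nu\|P\|$ for all $P$. Then every maximizer $X\in\cU$ of $\re\ip B{(X\otimes Y\otimes Z)A}$ satisfies
\[
\|X-I\|\le4\eta(y+z)+4\nu/\rho.
\]
\end{lemma}
\begin{proof}
Let $\Delta=X-I$ and $x=\|\Delta\|$. As $X\in\cU$, we have $\re\tau(\Delta)=-x^2/2$ and, by \eqref{eq:gram},
\[
\re\ip A{(\Delta\otimes I\otimes I)A}=-\tfrac12\|(\Delta\otimes I\otimes I)A\|^2\le-\tfrac38x^2.
\]
Write $Y\otimes Z=I\otimes I+(Y-I)\otimes Z+I\otimes(Z-I)$, and apply \eqref{eq:point} to the last two terms. Since $\tau(Y),\tau(Z)\ge7/8$, we obtain
\[
\re\ip A{(\Delta\otimes Y\otimes Z)A}\le-\tfrac38x^2+\tfrac12x^2\big(1-\tau(Y)\tau(Z)\big)+\eta x(y+z)\le-\tfrac14x^2+\eta x(y+z).
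\]
Comparing $X$ with $I$ gives
\[
0\le\re\ip B{(\Delta\otimes Y\otimes Z)A}\le\rho\big(-\tfrac14x^2+\eta x(y+z)\big)+\nu x,
\]
and the claim follows.
\end{proof}

Changing the phases of $Y$ and $Z$ only changes the phase of the maximizers, so we may align $Y$ and $Z$ when bounding the error of an update. By \eqref{eq:gram}, the lemma applies with $\rho=1$ and $\nu=2\delta$. If the other two factors have error at most $e\le1/2$, the updated factor therefore has error at most $e/2+8\delta$. The sequence $e_t=16\delta+2^{-t}(1/2-16\delta)$ is nonincreasing, starts at $1/2$, and satisfies $e_{t+1}=e_t/2+8\delta$. By induction,
\begin{equation}\label{eq:rec}
\err(Q^{(t)},I)\le e_t\le16\delta+2^{-t}.
\end{equation}

\paragraph{Step 2.} Near $I$, the objective is almost a sum of three functions of one variable each. Put $r=e_{N-1}\in[\delta,1/2]$ and $\kappa=(r+\sqrt\eta)r^2$. Let $X_i=I+\Delta_i\in\cU$ be aligned, with $\|\Delta_i\|\le r$ for $i=1,2,3$. Then $|\tau(\Delta_i)|\le r^2/2$ and $\|\Delta_i^*\Delta_i\|\le2r\le1$. We expand $f=\ip B{(X_1\otimes X_2\otimes X_3)A}$ into eight terms.
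\begin{itemize}
\item The constant term $f_0=\ip BA$ equals $\val(B)$, because $Q_\circ=I$ is optimal. Also $f_0\ge\|A\|^2-\delta\|A\|\ge1/2$.
\item The three linear terms, which we denote by $f_i(\Delta_i)$, have modulus at most $r^2/2+\eta r+2\delta r$ by \eqref{eq:point} and \eqref{eq:gram}.
\item Each remaining term is $\ip B{PA}$, where $P$ has at least two factors $\Delta_i$. Applying \eqref{eq:point} to $P$ and to $P^*P$ gives $|\ip A{PA}|\le r^4+\eta r^2$ and $\|PA\|^2\le r^4+4\eta r^2$. Thus $|\ip B{PA}|\le|\ip A{PA}|+\delta\|PA\|\le C\kappa$.
\end{itemize}
In particular, $w=f-f_0$ satisfies $|w|^2\le C\kappa$. For every scalar $w$ we have $0\le|f_0+w|-f_0-\re w\le|w|^2/(2f_0)$. Consequently
\begin{equation}\label{eq:sep}
\Big||f|-f_0-\sum_{i=1}^3\re f_i(\Delta_i)\Big|\le C\kappa.
\end{equation}

\paragraph{Step 3.} All factors that occur in iteration $N$ have error at most $r$, and $|f|$ does not depend on their phases. So \eqref{eq:sep} applies to their aligned versions. Each update maximizes $|f|$ in its own variable. Comparing the new factor with $I$ in \eqref{eq:sep} shows that it satisfies $\re f_i(\Delta_i)\ge-C\kappa$. One more use of \eqref{eq:sep} gives $\ip B{Q^{(N)}A}=|f|\ge f_0-C\kappa$. Hence
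\[
\|B-Q^{(N)}A\|^2=\delta^2+2(f_0-|f|)\le\delta^2+C\kappa\le\big(1+C(\delta+\sqrt\eta)\big)\delta^2+C4^{-N}.
\]

\paragraph{Conclusion.} Taking square roots and recalling \eqref{eq:rec} proves (i). For (ii), let $Q_\circ$ be general again, and choose a constant $\ell$ with $\gamma_\ell\le1/600$. By Lemmas \ref{lem:iso} and \ref{lem:second}(i), every $\Theta\in\cK_\ell$ has $\|\Theta A\|\le2$, and so
\[
|\ip B{\Theta A}-\ip{Q_\circ}\Theta|\le\gamma_\ell+2\delta\le1/200.
\]
Since $Q_\circ\in\cK_\ell$, an optimal $\Theta$ has $\re\ip{Q_\circ}\Theta\ge0.99$. Lemma \ref{lem:second}(iii) finishes the proof.\qed

\subsection{Proof of Theorem \ref{thm:main}}
We first show that, for $\|B\|=1$, the output of \peel\ has value at least $\val(B)-10\eps$. Its level satisfies $\gamma_\ell\le\theta^7/4$, and $\ell\le n^{1/10}$ by the assumption on $n$.

\paragraph{Step 1.} A fractional seed of large value yields a true solution whose value is bounded below.

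\begin{lemma}[Rounding]\label{lem:round}
If $\|R\|\le1$ at the start of a pass through the loop, then line 5 produces $Q_k$ with $\ip R{Q_kA}\ge\beta$.
\end{lemma}
\begin{proof}
Let $\Theta$ be the mean of the optimal fractional seed. Let $\Pi_i$ project onto the span of the eigenvectors of $\Sigma_i$ with eigenvalue at least $\theta$, of which there are at most $1/\theta$. Put $\Theta_0=(\Pi_1\otimes\Pi_2\otimes\Pi_3)\Theta$. The three projections act on different factors and commute, so Lemma \ref{lem:second}(i), applied to their complements, gives $\|\Theta-\Theta_0\|^2\le3\theta$.

The matrix $\Theta_0$ is a combination of at most $\theta^{-3}$ orthonormal products $U_1\otimes U_2\otimes U_3$ of these eigenvectors. As $\|\Theta_0\|\le1$, the moduli of the coefficients sum to at most $\theta^{-3/2}$. By Lemma \ref{lem:second}(ii), each $\sqrt\theta\,U_i$ is a contraction. We can therefore write
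\[
\Theta_0=\sum_jc_jP_j,\qquad\sum_j|c_j|\le\theta^{-3},
\]
where each $P_j$ has the form $\theta^{3/2}U_1\otimes U_2\otimes U_3$ and belongs to $\cK_\ell$. In particular $\theta^3\Theta_0\in\cK_\ell$. Expanding the square and using Lemma \ref{lem:iso} on each term,
\[
\|(\Theta-\Theta_0)A\|^2\le3\theta+(1+\theta^{-3})^2\gamma_\ell\le4\theta=\eps^2/4.
\]
Since $\re\ip R{\Theta A}\ge\eps$, we get $|\ip R{\Theta_0A}|\ge\eps/2$. So the choice in line 4 is from a nonempty set, and $|\ip R{P_jA}|\ge\eps\theta^3/2=\beta$ for the selected triple. One iteration of \ppm\ moves this seed into $\cG$ and makes the inner product nonnegative, without decreasing its modulus.
\end{proof}

\paragraph{Step 2.} By Lemma \ref{lem:round} and $\|A\|^2\le2$, each pass decreases $\|R\|^2$ by at least $\beta^2-\beta^2/2$. Thus $\|R\|\le1$ throughout, and the loop stops with $k\le2/\beta^2$. At that point
\[
B=R+\frac\beta2\sum_{j\le k}Q_jA,\qquad |\ip R{QA}|\le\eps\quad\text{for all }Q\in\cG.
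\]
For $Q=X\otimes Y\otimes Z\in\cG$, define
\[
\phi(Q)=\frac\beta2\re\sum_{j\le k}\ip{X_j}X\ip{Y_j}Y\ip{Z_j}Z.
\]
Lemma \ref{lem:iso} gives
\begin{equation}\label{eq:phi}
|\re\ip B{QA}-\phi(Q)|\le\eps+\gamma_\ell/\beta\le2\eps\qquad\text{for all }Q\in\cG.
\end{equation}

\paragraph{Step 3.} For fixed $Y,Z\in\cU$ we have $\phi(Q)=\frac\beta2\re\ip{\sum_jt_jX_j}X$, with $|t_j|\le1$. Choose $s_j\in\mathcal N$ within $\eps\beta$ of $t_j$. Replacing $t$ by $s$ changes this function of $X\in\cU$ by at most $k\eps\beta^2/2\le\eps$, and the new function is maximized at $\polar(\sum_js_jX_j)\in\mathcal X$. Hence $X$ can be replaced by an element of $\mathcal X$ at a loss of at most $2\eps$ in $\phi$.

Start from a solution of \eqref{P1p} and make this replacement for $X$, $Y$ and $Z$ in turn. By \eqref{eq:phi}, the resulting candidate has value at least $\val(B)-10\eps$, as claimed. There are at most $|\mathcal N|^{3k}\le2^{(C/\eps)^C}$ candidates.

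\paragraph{Conclusion.} We may assume $B\ne0$. Let $\delta_0=c\eps\le1/600$, where $c$ is small enough that the factor in Theorem \ref{thm:ppm}(i) is at most $1+\eps$ for $\delta\le\delta_0$. This uses the assumption on $n$. Let $\eps'=\eps\delta_0^2/3$. The algorithm computes two solutions and keeps the better one:
\begin{enumerate}[(a)]
\item \seed\ at the level of Theorem \ref{thm:ppm}(ii), followed by $N+C$ iterations of \ppm;
\item \peel\ on $B/\|B\|$ with accuracy $\eps'/10$.
\end{enumerate}
Solution (b) has value at least $\val(B)-\eps'\|B\|$, which proves the second inequality of the theorem. If $\delta=\dist(B)\le\delta_0$, solution (a) satisfies the first one. Otherwise $\|B\|\le2+\delta\le3\delta^2/\delta_0^2$, and solution (b) satisfies
\[
\|B-QA\|^2\le\delta^2+2\eps'\|B\|\le(1+2\eps)\delta^2\le(1+\eps)^2\delta^2.
\]
The running time follows from the bounds on $\ell$, on $k$ and on the number of candidates.\qed

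\subsection{Proof of Theorem \ref{thm:planted}}
The assumption on $\rho$ ensures $\ell\le n^{1/10}$, and so $\eta\le\gamma_\ell\le\rho/400$. By Proposition \ref{prop:unif} and Lemma \ref{lem:iso},
\[
|\ip B{\Theta A}-\rho\ip{Q_\circ}\Theta|\le2\gamma_\ell\qquad\text{for all }\Theta\in\cK_\ell.
\]
An optimal $\Theta$ thus has $\re\ip{Q_\circ}\Theta\ge1-4\gamma_\ell/\rho\ge0.99$. By Lemma \ref{lem:second}(iii), the seed has error at most $1/2$.

Next let $\xi$ be the norm of the functional $P\mapsto\ip W{Q_\circ(P\otimes I\otimes I)A}$ on $\mathcal M_n$. With $A^\circ=Q_\circ A$,
\[
\xi^2=n^{-5}\sum_{i=1}^nV_i,\qquad V_i=\sum_{a=1}^n\Big|\sum_{j,k}\overline{W_{ijk}}A^\circ_{ajk}\Big|^2.
\]
Condition on $A$ with $\|A\|^2\le2$. The $V_i$ are independent with mean at most $2n^3$. The entries of $W$ have bounded fourth moments, so the triangle inequality in $L^2$ gives $\|V_i\|_{L^2}\le Cn^3$. By Chebyshev's inequality, $\xi\le2/\sqrt n$ with probability at least $1-C/n$. The same holds in the other two indices.

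Multiply by $Q_\circ^*$ as in Section \ref{sec:pf1}, and apply Lemma \ref{lem:update} with $E=\sigma Q_\circ^*W$. Splitting $Y\otimes Z$ as in the proof of that lemma and using \eqref{eq:pointW}, we can take $\nu=\sigma(2/\sqrt n+\eta(y+z))$. If two factors have error at most $e\le1/2$, the updated one has error at most
\[
\frac{16\eta}\rho\,e+\frac{8\sigma}{\rho\sqrt n}\le\frac e2+\frac{8\sigma}{\rho\sqrt n}.
\]
This is the recursion that led to \eqref{eq:rec}, with $\sigma/(\rho\sqrt n)\le1/32$ in place of $\delta$.\qed

\section{Concluding remarks}
We have shown that the distance to the orbit of a random tensor admits a polynomial-time approximation scheme, for both the orthogonal and the unitary action. A single uniform estimate drives the argument. On true seeds it makes the power method contract, and on fractional seeds it supplies the initialization.

The results cover cubic tensors of order three. We have not treated other formats or the action of a single rotation on symmetric tensors. The running times are far from practical, and we report no experiments. One open question is whether the exponent in the additive guarantee of Theorem \ref{thm:main} can be lowered to $O(\eps^{-4})$, as it can for independent noise. Another is whether, at small constant distance, a seed can be found without semidefinite programming.

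\appendix

\section{Proof of Proposition \ref{prop:unif}}\label{app:unif}
For two tensors $A',A$ put
\[
\Psi_\ell(A',A)=\sup_{\Theta\in\cS_\ell}|\ip{A'}{\Theta A}|.
\]
We bound $\Psi_\ell$ through the norm of a sum of $\ell$ matrices. For independent Gaussian tensors this norm grows like $\sqrt\ell$ rather than $\ell$, which gives the decay in $\ell$. The general case then follows by decoupling. The general-purpose lemmas are collected in Appendix \ref{app:tech}.

\subsection{A spectral certificate}
For a real tensor $G$, define the symmetric $n^2\times n^2$ matrix
\[
M(G)_{(b,c),(b',c')}=\sum_aG_{abc'}G_{ab'c}.
\]
Number the factors of $(\R^n)^{\otimes(\ell+1)}$ from $0$ to $\ell$. For a matrix $M$ on $\R^n\otimes\R^n$, let $M^{(s)}$ act as $M$ on the factors $0$ and $s$, and as the identity on the others.

\begin{lemma}\label{lem:cert}
Let $G',G$ be real tensors and $H=\sum_{s=1}^\ell M(G')^{(s)}\otimes M(G)^{(s)}$. Then
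\[
\Psi_\ell(G',G)^2\le\frac{\|H\|_\op}{\ell n^3}.
\]
\end{lemma}
\begin{proof}
Let $\pE$ be normalized with mean $\Theta$, and put $p_{ia}=\sum_{j,k,b,c}G'_{ijk}Y_{jb}Z_{kc}G_{abc}$. Since $\pE\sum_{i,a}|X_{ia}|^2=n$, Cauchy--Schwarz gives
\begin{equation}\label{eq:cs}
|\ip{G'}{\Theta G}|^2=n^{-6}\Big|\pE\sum_{i,a}X_{ia}p_{ia}\Big|^2\le n^{-5}\,\pE\sum_{i,a}|p_{ia}|^2.
\end{equation}
Let $V=Y\otimes\overline Z$. Expanding the trace and regrouping its factors,
\[
\Tr[M(G')VM(G)V^*]=\sum\big(G'_{ijk'}Y_{jb}Z_{k'c'}G_{abc'}\big)\big(G'_{ij'k}\overline{Y_{j'b'}}\,\overline{Z_{kc}}\,G_{ab'c}\big)=\sum_{i,a}|p_{ia}|^2,
\]
where the middle sum is over all indices. For $U=Y\otimes\overline Z^{\otimes\ell}$ it follows that
\[
\sum_{s=1}^\ell\Tr[M(G')^{(s)}UM(G)^{(s)}U^*]=\ell\,(\Tr ZZ^*)^{\ell-1}\sum_{i,a}|p_{ia}|^2.
\]
The left side is the Hermitian form of $H$ at the vector of entries of $U$. Subtracting it from $\|H\|_\op\Tr UU^*$ therefore leaves a sum of squares of polynomials of degree $\ell+1$. Applying $\pE$ and using the normalization, we get
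\[
\ell\, n^{\ell-1}\,\pE\sum_{i,a}|p_{ia}|^2\le\|H\|_\op\, n^{\ell+1}.
\]
Together with \eqref{eq:cs}, this proves the lemma.
\end{proof}

\subsection{The Gaussian case}

\begin{lemma}\label{lem:norm}
Let $G$ be a real tensor with independent standard Gaussian entries. Let $L_1,\dots,L_\ell$ be fixed real symmetric contractions of a common size at most $n^{\ell+1}$. For every even $q$ with $4\ell\log n\le q\le n$,
\[
\Big\|\sum_{s=1}^\ell L_s\otimes M(G)^{(s)}\Big\|_{L^q}\le C\big(\sqrt\ell\,n^{3/2}+q\ell\,n^{4/3}\big).
\]
\end{lemma}
\begin{proof}
Write $\mathcal L(M)=\sum_sL_s\otimes M^{(s)}$, so that $\|\mathcal L(M)\|_\op\le\ell\|M\|_\op$. These matrices have size at most $n^{4\ell}\le e^q$.

\emph{Gaussian model.} We have $M(G)=\sum_{a=1}^nM_a$, where $M_a$ is $G_a\otimes G_a^\top$ times the flip of the two factors, and $G_a=(G_{abc})_{b,c}$. The $M_a$ are independent and symmetric, with $\E M_a=I$ and $\|M_a\|_\op=\|G_a\|_\op^2$.

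Distinct entries of $M_a$ on or above the diagonal are products over distinct unordered pairs of entries of $G_a$. They are therefore uncorrelated, with variance $2$ on the diagonal and $1$ elsewhere. This is also the covariance of $\Omega=(\Gamma+\Gamma^\top)/\sqrt2$, where $\Gamma$ is a standard Gaussian $n^2\times n^2$ matrix.

\emph{Norm of the model.} Let $e_{cc'}$ be the matrix units, and write $\Gamma=\sum_{c,c'}\Gamma_{cc'}\otimes e_{cc'}$ with independent standard Gaussian $n\times n$ blocks. After reordering the factors,
\[
\mathcal L(\Gamma)=\sum_{c,c'}\Gamma_{cc'}\otimes\alpha_{cc'},\qquad\alpha_{cc'}=\sum_{s=1}^\ell L_s\otimes e_{cc'}^{[s]},
\]
where $e_{cc'}^{[s]}$ acts on factor $s$ of $(\R^n)^{\otimes\ell}$. The sum $\sum_{c,c'}e^{[s]}_{cc'}e^{[t]}_{c'c}$ equals $nI$ if $s=t$, and it is the flip of the factors $s$ and $t$ otherwise. As $\alpha_{cc'}^\top=\alpha_{c'c}$, we obtain
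\[
\Big\|\sum_{c,c'}\alpha_{cc'}\alpha_{cc'}^\top\Big\|_\op=\Big\|\sum_{c,c'}\alpha_{cc'}^\top\alpha_{cc'}\Big\|_\op\le\ell n+\ell^2\le2\ell n.
\]
Lemmas \ref{lem:HT} and \ref{lem:standard}(i) now give $\|\mathcal L(\Omega)\|_{L^q}\le C\sqrt\ell\,n$.

\emph{Comparison.} Apply Lemma \ref{lem:lind} to the matrices $\mathcal L(M_a-I)$ and to $n$ independent copies of $\mathcal L(\Omega)$. The sum of the latter has the law of $\sqrt n\,\mathcal L(\Omega)$. By Lemma \ref{lem:standard}(i), every summand has $L^q$ norm at most $C\ell n$. Hence
\[
\|\mathcal L(M(G)-nI)\|_{L^q}\le C\big(\sqrt\ell\,n^{3/2}+q\ell\,n^{4/3}\big).
\]
Finally, $\|\mathcal L(nI)\|_\op\le\ell n$.
\end{proof}

Fix $\ell\le n^{1/10}$ and $q=2\lceil2\ell\log n\rceil$. Then $q\sqrt\ell\le Cn^{3/20}\log n\le Cn^{1/6}$, so the bound in Lemma \ref{lem:norm} is at most $C\sqrt\ell\,n^{3/2}$. With the same $q$, one summand and $L_1=1$, the lemma also gives $\|M(G)\|_{L^q}\le Cn^{3/2}$.

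Let $G',G$ be independent Gaussian tensors. Condition on $G'$ and take $L_s=M(G')^{(s)}/\|M(G')\|_\op$. The two bounds yield $\|H\|_{L^q}\le C\sqrt\ell\,n^3$. By Lemma \ref{lem:cert},
\begin{equation}\label{eq:gauss}
\|\Psi_\ell(G',G)\|_{L^q}\le C\ell^{-1/4}.
\end{equation}

\subsection{Decoupling and conclusion}
Let $A',A$ be independent random tensors. The function $\Psi_\ell$ is a seminorm in each argument. Split both tensors into real and imaginary parts, and apply Lemma \ref{lem:standard}(iii) to one argument at a time. This extends \eqref{eq:gauss} to $\Psi_\ell(A',A)$, and in particular to $\Psi_\ell(W,A)$.

With $u,v$ ranging over $\{1,\dots,n\}^3$,
\begin{equation}\label{eq:split}
\ip A{\Theta A}-\tau(\Theta)=n^{-3}\sum_{u\ne v}\overline{A_u}\Theta_{uv}A_v+n^{-3}\sum_u(|A_u|^2-1)\Theta_{uu}.
\end{equation}

\paragraph{Off-diagonal part.} Let $A'$ be an independent copy of $A$, and let $\mathcal I$ be a uniformly random set of indices. The sum over $u\ne v$ is four times the expectation, over $\mathcal I$, of the sum over $u\in\mathcal I$, $v\notin\mathcal I$. For fixed $\mathcal I$, replacing $A_u$ by $A_u'$ for $u\in\mathcal I$ does not change the joint law of these restricted sums as $\Theta$ varies. After the replacement, the restricted sum is the conditional expectation of $n^3\ip{A'}{\Theta A}$ given $(A'_u)_{u\in\mathcal I}$ and $(A_v)_{v\notin\mathcal I}$.

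By two applications of Jensen's inequality, the supremum over $\cS_\ell$ of the modulus of the first term in \eqref{eq:split} has $L^q$ norm at most $4\|\Psi_\ell(A',A)\|_{L^q}\le C\ell^{-1/4}$. By Markov's inequality, this supremum and $\Psi_\ell(W,A)$ are both at most $C\ell^{-1/4}$, except with probability $2e^{-q}\le2n^{-4}$. We take a union bound over $\ell\le n^{1/10}$.

\paragraph{Diagonal part.} Let $J$ be the $n\times n^2$ matrix with entries $|A_{ijk}|^2-1$. By Cauchy--Schwarz, the second term in \eqref{eq:split} has modulus at most
\[
n^{-3}\|J\|_\op\Big(\pE\sum_i|X_{ii}|^2\Big)^{1/2}\Big(\pE\sum_{j,k}|Y_{jj}Z_{kk}|^2\Big)^{1/2}\le n^{-3/2}\|J\|_\op.
\]
The matrix $\E JJ^\top$ is diagonal with entries at most $Cn^2$, and each of the $n^2$ entries of $JJ^\top$ has variance at most $Cn^2$. By Markov's inequality for the sum of the squared deviations, $\|JJ^\top-\E JJ^\top\|_\op\le n^{5/2}$ with probability at least $1-C/n$. On this event the diagonal part is at most $Cn^{-1/4}\le C\ell^{-1/4}$.

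The assertion on the Gram matrices is Lemma \ref{lem:standard}(ii). This completes the proof.\qed

\section{Proof of Proposition \ref{prop:ld}}\label{app:ld}
The argument follows the calculation for graphs in \cite{DDL}, with tensor invariants, as used in \cite{KMW}, in place of subgraph counts.

Let $(h_{d,i})_i$ be an orthonormal basis of the space $\mathcal H_d$ of Hermite polynomials of degree $d$ on $\R^{n^3}$. The products $h_{d',i}(A)h_{d,j}(B)$ with $d+d'\le D$ are orthonormal under $\E_0$, and they span the polynomials of degree at most $D$. Averaging over $\cG$ preserves each $\mathcal H_d$ and is the orthogonal projection $\Pi$ onto the invariant functions. Mehler's formula gives $\E_\rho[h(B)\mid A,Q_\circ]=\rho^dh(Q_\circ A)$ for $h\in\mathcal H_d$. Hence
\[
\E_\rho[h_{d',i}(A)h_{d,j}(B)]=\rho^d\,\E[h_{d',i}(A)\,(\Pi h_{d,j})(A)],
\]
which vanishes unless $d=d'$. By Cauchy--Schwarz,
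\[
(\E_\rho F-\E_0F)^2\le\operatorname{Var}_0(F)\sum_{1\le d\le D/2}\rho^{2d}m_d,
\]
where $m_d$ is the rank of $\Pi$ on $\mathcal H_d$. Passing to leading terms shows that $m_d$ is the dimension of the space of homogeneous invariant polynomials of degree $d$.

By the first fundamental theorem for the orthogonal group, this space is spanned by the full contractions of $d$ copies of the tensor. These are indexed by triples of perfect matchings of $d$ points, up to simultaneous relabeling. So $m_d=0$ for odd $d$. For $d=2k$, the first two matchings are determined up to relabeling by a partition of $k$, and so $m_{2k}\le2^k(2k-1)!!\le(4k)^k$. Since $4k\le D$, the sum is at most $\sum_{k\ge1}(D\rho^4)^k$.\qed

\section{Additional technical lemmas}\label{app:tech}

\begin{lemma}[Standard estimates]\label{lem:standard}\leavevmode
\begin{enumerate}[(i)]
\item A standard Gaussian $m\times m$ matrix satisfies $\|\Gamma\|_{L^q}\le C\sqrt m$ for $1\le q\le2m$.
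\item A random tensor satisfies $\|n^{-2}A_{(i)}A_{(i)}^*-I\|_\op\le Cn^{-1/2}$ with probability at least $1-2e^{-n}$.
\item Let $\xi_u$ be independent centered real variables with $\E\exp(\xi_u^2/K^2)\le2$, and let $g_u$ be independent standard Gaussians. For every seminorm $\psi$, all vectors $x_u$ and all $q\ge1$, we have $\|\psi(\sum\xi_ux_u)\|_{L^q}\le C\|\psi(\sum g_ux_u)\|_{L^q}$.
\end{enumerate}
\end{lemma}

Parts (i) and (ii) follow from \cite[Theorems 4.4.5 and 4.6.1]{Ver}, whose net argument is the same over $\mathbb C$. Part (iii) is symmetrization followed by the contraction principle \cite[Lemmas 6.3 and 4.6]{LT}.

The next lemma is a real version of the comparison in \cite{HT}. It uses the following inequality of Buchholz \cite{Buc}. For real symmetric matrices $\alpha_i$, an even $q$ and a pairing $\pi$ of $\{1,\dots,q\}$,
\begin{equation}\label{eq:buch}
\sum_{(i_1,\dots,i_q)\sim\pi}\Tr(\alpha_{i_1}\cdots\alpha_{i_q})\le\Tr\Big(\sum_i\alpha_i^2\Big)^{q/2},
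\end{equation}
where the sum is over the index sequences that are constant on each pair of $\pi$.

\begin{lemma}\label{lem:HT}
Let $\Gamma_i$ be finitely many independent standard Gaussian $n\times n$ matrices. Let $\alpha_i\in\R^{d\times d}$ satisfy $\|\sum\alpha_i\alpha_i^\top\|_\op\le v^2$ and $\|\sum\alpha_i^\top\alpha_i\|_\op\le v^2$. For every even $q\ge2$,
\[
\Big\|\sum_i\Gamma_i\otimes\alpha_i\Big\|_{L^q}\le(4dn)^{1/q}\,v\,\|\Gamma_1\|_{L^q}.
\]
\end{lemma}
\begin{proof}
Write $\hat P=\left(\begin{smallmatrix}0&P\\P^\top&0\end{smallmatrix}\right)$. Our matrix is a submatrix of the symmetric matrix $T=\sum_i\hat\Gamma_i\otimes\hat\alpha_i$. By Wick's formula,
\[
\E\Tr T^q=\sum_\pi w(\pi)\sum_{(i_1,\dots,i_q)\sim\pi}\Tr(\hat\alpha_{i_1}\cdots\hat\alpha_{i_q}),
\]
where $w(\pi)$ is the contribution of the pairing $\pi$ to $\E\Tr\hat\Gamma_1^q$. The entries of $\hat\Gamma_1$ have nonnegative covariances, so $w(\pi)\ge0$. Each inner sum is at most $2dv^q$ by \eqref{eq:buch}, and $\sum_\pi w(\pi)=\E\Tr\hat\Gamma_1^q\le2n\|\Gamma_1\|_{L^q}^q$.
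\end{proof}

We also need a crude form of matrix universality, which Lindeberg's replacement method provides. Much sharper results are proved in \cite{BvH}.

\begin{lemma}\label{lem:lind}
Let $q\ge4$ be even. Let $\Xi_1,\dots,\Xi_n,\Xi_1',\dots,\Xi_n'$ be independent centered real symmetric matrices of a common size at most $e^q$, each with $L^q$ norm at most $b$. Suppose that, for each $a$, the entries of $\Xi_a$ have the same covariances as those of $\Xi_a'$. Then
\[
\Big\|\sum_a\Xi_a\Big\|_{L^q}\le2e\Big\|\sum_a\Xi_a'\Big\|_{L^q}+e\,qb\,n^{1/3}.
\]
\end{lemma}
\begin{proof}
For a symmetric random matrix $T$ of this size, put $|T|_q=(\E\,\tau(T^q))^{1/q}$. Then $|T|_q\le\|T\|_{L^q}\le e|T|_q$. Define
\[
S_j=\sum_{a\le j}\Xi_a+\sum_{a>j}\Xi'_a,\qquad\mu=\max_{0\le j\le n}|S_j|_q.
\]
We may assume $\mu>qbn^{1/3}$, since otherwise the claim is immediate.

The matrix $T_j=S_j-\Xi_j=S_{j-1}-\Xi'_j$ is independent of $(\Xi_j,\Xi_j')$, and $|T_j|_q\le\mu$ by Jensen's inequality. Expand $(T_j+\Xi_j)^q$ and $(T_j+\Xi'_j)^q$ into words. Words with at most two letters other than $T_j$ have the same expected trace in both expansions. Bounding the other words by H\"older's inequality for traces gives
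\[
\big||S_j|_q^q-|S_{j-1}|_q^q\big|\le2\sum_{k=3}^q\binom qkb^k\mu^{q-k}\le2\mu^q\Big(\frac{qb}\mu\Big)^3\sum_{k\ge3}\frac1{k!}\le\frac{\mu^q}{2n}.
\]
Summing over $j$ yields $\mu^q\le|S_0|_q^q+\mu^q/2$. Thus $|S_n|_q\le\mu\le2|S_0|_q$, which proves the lemma.
\end{proof}

\end{document}
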